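\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,body={16.3cm,22.8cm},centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\kk}{\Bbbk}
\newcommand{\te}{\otimes}
\newcommand{\sus}{\subseteq}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\egp}{\mathsf{egp}}
\newcommand{\gp}{\mathsf{gp}}
\newcommand{\mat}{\mathsf{mat}}
\newcommand{\pmat}{\mathsf{pmat}}
\newcommand{\cone}{\operatorname{cone}}
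\newcommand{\fp}{\mathbin{\square}}

\begin{document}

\title[Generalized permutahedra form a double bialgebra]
{Generalized permutahedra and matroids form double bialgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Generalized permutahedra, Matroids, Submodular functions, Cointeraction, Cofree Hopf algebras}
\subjclass[2020]{16T30, 52B40, 05B35}

\begin{abstract}
We show that in characteristic zero the Hopf algebra of extended generalized permutahedra (EGP's) is a double bialgebra. The second coproduct can be chosen so that on affine cones it is the coproduct by faces and tangent cones of Fl\o ystad and Manchon, and so that it restricts to polytopes, to polymatroids and to matroids. For Schmitt's Hopf algebra of matroids it is given by an explicit formula.

The main tool is a general theorem: a cointeraction on a Hopf subalgebra of a commutative cofree Hopf algebra extends, as soon as there are enough primitive elements outside the subalgebra. We also show that for polytopes and for matroids no cointeraction exists at the level of species, and that on the species of all EGP's none has nonnegative coefficients.
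\end{abstract}

\maketitle

\section{Introduction}

The Hopf monoid of extended generalized permutahedra of M.~Aguiar and F.~Ardila \cite{AA} contains the usual coproducts $\Delta$ on graphs, posets and matroids as special cases. Following the example of rooted trees \cite{CEM}, both graphs \cite{Fo-graph} and preorders \cite{FFM} were found to carry a second coproduct $\delta$ cointeracting with $\Delta$. They are \emph{double bialgebras}. Matroids have resisted. L.~Foissy notes in \cite{Fo-bool} that they had not been fitted into this framework, and he approaches them there through a first coproduct that uses restriction only.

G.~Fl\o ystad and D.~Manchon \cite{FM} ask whether EGP's have a cointeraction. They study the map
\begin{equation}\label{eq:FM}
\Pi\longmapsto \sum_{F\text{ face of }\Pi}F\te\cone_F(\Pi),
\end{equation}
where $\cone_F(\Pi)$ is the tangent cone. On affine cones it is a second coproduct. On general EGP's they prove that it is a \emph{measuring}, a weaker structure. It cannot be a counital coproduct there, since the right factor is always a cone. For the same reason it does not preserve polytopes. Two questions remain. Does the cointeraction on cones extend to all EGP's? Do polytopes, and in particular matroids with restriction and contraction, have a cointeraction of their own?

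We answer both with one coproduct. Let $H(\egp)$ be the Hopf algebra spanned by the isomorphism classes of EGP's over a field of characteristic zero. Let $\epsilon$ be its basic character, which is $1$ on affine spaces and $0$ on all other EGP's.

\begin{theorem}\label{thm:main}
There is a coproduct $\delta$ with counit $\epsilon$ that makes $H(\egp)$ a double bialgebra and has the following properties.
\begin{itemize}
\item[a.] On affine cones, $\delta$ is given by \eqref{eq:FM}.
\item[b.] Each of the following spans a double subbialgebra: the generalized permutahedra, the lattice generalized permutahedra, the polymatroids, and the matroids.
\item[c.] For a polytope $\Pi$ we have $\delta(\Pi)=\sum_F F\te C_F(\Pi)$, where $F$ runs over the isomorphism classes of faces of $\Pi$ and $C_F(\Pi)$ is a linear combination of polytopes.
\end{itemize}
\end{theorem}

So the tangent cones in \eqref{eq:FM} can be replaced by combinations of polytopes. In general $\delta$ depends on choices of linear complements, and we make no claim of uniqueness. On the matroid Hopf algebra of W.~Schmitt \cite{Sch} these choices can be avoided, and $\delta$ is given by formula \eqref{eq:formula}. For instance, with $\ell$ the loop and $c$ the coloop,
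\[
\delta(U_{2,3})=U_{2,3}\te \ell+\tfrac32\,c\,U_{1,2}\te U_{1,2}+c^2\ell\te U_{2,3}.
\]

The proof has two ingredients. The first is an extension theorem for arbitrary commutative cofree Hopf algebras, Theorem \ref{thm:ext}. It also gives a single cointeraction on EGP's modulo translation that contains both the cointeraction of graphs and that of preorders (Corollary \ref{cor:graphs}). The second is that the Hopf algebra of generalized permutahedra is cofree, Theorem \ref{thm:cofree}.

The cointeractions of graphs and preorders are defined on labelled objects, that is, on species, and they have nonnegative coefficients. This is also the setting of \cite{FM}. We show that one has to leave it. The species of generalized permutahedra and of matroids are not double bimonoids, over any field and for any counit (Theorem \ref{thm:species}). The species of EGP's has no double structure with nonnegative coefficients (Theorem \ref{thm:positive}).

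\medskip
\noindent\textbf{Earlier work.}
H.~Crapo and W.~Schmitt \cite{CS} proved cofreeness for matroids using their free product, and Section \ref{sec:free} carries their method over to real submodular functions. For unbounded polyhedra we use a theorem of Loday and Ronco \cite{LR}, as was done for finite topologies in \cite{FMP}. That commutative cofree Hopf algebras are shuffle algebras is known, see \cite{FP}. Foissy \cite{Fo-anti} gives double structures on quasi-shuffle algebras, and these can be transported along such isomorphisms. What our construction adds is control: we prescribe the counit, the coproduct on a given subalgebra, and the shape in part c. Obstructions for a restricted class of ``combinatorial'' double bimonoids appear in \cite{Fo-ctb}.

\medskip
The article has three parts.

\medskip
\noindent\textbf{Part I. Extending cointeractions.}
Section \ref{sec:prelim} fixes notation. Section \ref{sec:ext} constructs second coproducts on cofree Hopf algebras and proves the extension theorem.

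\medskip
\noindent\textbf{Part II. Generalized permutahedra.}
Section \ref{sec:free} proves unique factorization for the free product and deduces cofreeness. Section \ref{sec:main} gives the formula for polytopes and proves Theorem \ref{thm:main}.

\medskip
\noindent\textbf{Part III. Obstructions.}
Section \ref{sec:obs} contains the non-existence results.

\section{Polyhedra and double bialgebras}\label{sec:prelim}

We collect what we need on EGP's, measurings and the Eulerian idempotent. Until Section \ref{sec:obs} the field $\kk$ has characteristic zero. Hopf algebras are graded, connected and commutative, with counit $\epsilon_\Delta$ and augmentation ideal $A_+$. Hopf subalgebras are graded. Homogeneous components may have infinite dimension.

\subsection{Submodular functions}
Let $I$ be a finite set. A \emph{submodular function} on $I$ is a map $z$ from the subsets of $I$ to $\RR\cup\{\infty\}$ with $z(\emptyset)=0$, $z(I)<\infty$ and
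\[
z(X)+z(Y)\ge z(X\cup Y)+z(X\cap Y).
\]
Its EGP is the polyhedron in $\RR I$ given by $\sum_{i\in I}x_i=z(I)$ and $\sum_{i\in X}x_i\le z(X)$ for $X\sus I$. When $z(S)<\infty$, let $z_{|S}$ be the restriction to subsets of $S$, and let $z_{/S}(X)=z(S\cup X)-z(S)$ for $X\sus I\setminus S$.

\begin{fact}[\cite{AA}]
Submodular functions correspond bijectively to EGP's, and we identify the two. The direction $1_S$ is bounded on $z$ if and only if $z(S)<\infty$, and its maximum is then attained on the face $z_{|S}\times z_{/S}$. The polyhedron is a polytope if and only if $z$ is finite. In that case the coordinates of its vertices are the increments $z(X\cup i)-z(X)$ along the maximal chains of subsets.
\end{fact}

A \emph{class} is a collection $\cC$ of EGP's closed under relabelling, cartesian products, and the operations $z_{|S}$ and $z_{/S}$. Two EGP's are \emph{isomorphic} if they differ by a relabelling. The isomorphism classes in $\cC$ are a basis of a Hopf algebra $H(\cC)$, with the cartesian product and
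\[
\Delta(z)=\sum_{z(S)<\infty}z_{|S}\te z_{/S}.
\]
We use the classes
\begin{equation}\label{eq:chain}
\mat\sus\pmat\sus\gp_\ZZ\sus\gp\sus\egp .
\end{equation}
Here $\gp$ consists of the polytopes, $\gp_\ZZ$ of the lattice polytopes, $\pmat$ of the lattice polytopes in the nonnegative orthant (polymatroids), and $\mat$ of the lattice polytopes in the unit cube (matroids).

An EGP is a product along $S\sqcup T=I$ exactly when $z(S)+z(T)=z(I)$. By submodularity these sets $S$ form a Boolean algebra. So $H(\cC)$ is the polynomial algebra on the \emph{connected} members of $\cC$, those with $I\ne\emptyset$ that are not proper products.

\subsection{Measurings}
Let $D,A$ be Hopf algebras and $R$ a commutative algebra. As in \cite{FM}, a \emph{measuring} is an algebra morphism $\varphi:D\to R\te A$ such that
\begin{equation}\label{eq:meas}
(1\te\Delta)\varphi=\mu_{13}(\varphi\te\varphi)\Delta,\qquad (1\te\epsilon_\Delta)\varphi=1_R\,\epsilon_\Delta,
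\end{equation}
where $\mu_{13}(r\te a\te r'\te a')=rr'\te a\te a'$. Equations \eqref{eq:meas} say that $f\mapsto(1\te f)\varphi$ preserves convolution products and their unit, for linear maps $f$ from $A$ to any algebra.

A \emph{double bialgebra} is a Hopf algebra $A$ with a measuring $\delta:A\to A\te A$ that is coassociative and has a character $\epsilon$ of $A$ as a two-sided counit.

\begin{fact}[{\cite[Section 8.2]{FM}}]\label{fact:cones}
The affine cones span a Hopf subalgebra of $H(\egp)$. With the coproduct \eqref{eq:FM} and the basic character it is a double bialgebra.
\end{fact}

\subsection{The Eulerian idempotent}
Let $e$ be the logarithm of $\id_A$ for convolution:
\begin{equation}\label{eq:euler}
e=\sum_{m\ge1}\frac{(-1)^{m-1}}m(\id-1_A\epsilon_\Delta)^{*m}.
\end{equation}
Call a linear map defined on $A$ \emph{infinitesimal} if it vanishes on $1$ and on $A_+^2$.

\begin{fact}[\cite{Pat}]
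The map $e$ is an infinitesimal projection. It is the identity on the space $\Prim A$ of primitive elements, and its image generates the algebra $A$.
\end{fact}

\begin{lemma}\label{lem:e}
Every measuring $\varphi:D\to R\te A$ satisfies $\varphi e=(1\te e)\varphi$.
\end{lemma}

\begin{proof}
The maps $f\mapsto\varphi f$ and $f\mapsto(1\te f)\varphi$ preserve convolution and send the identity to $\varphi$. So both sides equal $\log\varphi$.
\end{proof}

\section{Extending a cointeraction}\label{sec:ext}

A measuring into a cofree Hopf algebra is determined by its projection to the cogenerators. We use this to write down second coproducts and to check their axioms.

\subsection{Cofree Hopf algebras}
Let $T(X)=\bigoplus_{m\ge 0}X^{\te m}$ carry the deconcatenation coproduct. A Hopf algebra is \emph{cofree} if it is isomorphic as a coalgebra to some $T(X)$. For a linear map $\alpha:D\to R\te X$ with $\alpha(1)=0$ put
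\[
\widehat\alpha=\sum_{m\ge0}\alpha^{*m}:D\to R\te T(X),
\]
where the convolution uses the concatenation of words. The sum is finite on each element of $D$. The following is standard.

\begin{lemma}\label{lem:hat}\leavevmode
\begin{itemize}
\item[a.] $\widehat\alpha$ is the only linear map that satisfies \eqref{eq:meas} and has $\alpha$ as its component in $R\te X$.
\item[b.] If $\alpha$ is infinitesimal, then $\widehat\alpha$ is an algebra morphism for the shuffle product on $T(X)$.
\item[c.] Let $A$ be cofree, and let $\pi:A\to X$ vanish on $1$ and be bijective on $\Prim A$. Then $\widehat\pi:A\to T(X)$ is bijective.
\item[d.] The union of an increasing sequence of cofree Hopf algebras is cofree.
\end{itemize}
\end{lemma}

\begin{proof}
a. The map $\widehat\alpha$ satisfies \eqref{eq:meas} by its definition. Conversely, iterate \eqref{eq:meas} and project each of the $m$ factors to $X$. This shows that the component in $R\te X^{\te m}$ is $\alpha^{*m}$.

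b. We have $\alpha(hh')=\alpha(h)\epsilon_\Delta(h')+\epsilon_\Delta(h)\alpha(h')$. So $\alpha^{*m}(hh')$ is a sum over the ways to assign each of the $m$ letters to $h$ or to $h'$. This is the shuffle product.

c. Identify $A$ with $T(\Prim A)$ as a coalgebra. Then $\widehat\pi(p_1\cdots p_m)$ equals $\pi(p_1)\cdots\pi(p_m)$ plus shorter words.

d. Let $A=\bigcup A_n$. Since $A_n\cap\Prim A_{n+1}=\Prim A_n$, we can choose projections $A_n\to\Prim A_n$ that vanish on $1$ and extend one another. Apply part c to each of them.
\end{proof}

\begin{corollary}\label{cor:lift}
Let $A$ be cofree, and let $\pi:A\to X$ be infinitesimal and bijective on $\Prim A$. A measuring $\varphi:D\to R\te A$ is determined by $(1\te\pi)\varphi$. Every infinitesimal $\alpha:D\to R\te X$ arises in this way, from $\varphi=(1\te\widehat\pi^{-1})\widehat\alpha$.
\end{corollary}

\subsection{The construction}
The idea is to let a known double bialgebra coact on all cogenerators but one, and to use the remaining cogenerator to restore the counit axiom.

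\begin{proposition}\label{pro:con}
Let $A$ be a cofree Hopf algebra with a character $\epsilon$. Let $C\sus A$ be a Hopf subalgebra that is a double bialgebra for a coproduct $\delta_C$ with counit $\epsilon_{|C}$. Suppose we are given
\begin{itemize}
\item a left comodule $\rho:V\to C\te V$ over $(C,\delta_C)$,
\item a comodule map $\iota:V\to C$,
\item an infinitesimal map $\pi_V:A\to V$ whose restriction to $C$ is a comodule map.
\end{itemize}
Put $\gamma=e-\iota\pi_V:A\to A$, and assume that $\pi=(\pi_V,\epsilon\gamma):A\to V\oplus\kk$ is bijective on $\Prim A$. Let $\delta:A\to A\te A$ be the measuring with
\begin{equation}\label{eq:def}
(1\te\pi_V)\delta=\rho\pi_V,\qquad (1\te\epsilon\gamma)\delta=\gamma .
\end{equation}
Then $\delta$ extends $\delta_C$ and makes $A$ a double bialgebra with counit $\epsilon$.
\end{proposition}

\begin{proof}
All the maps $\pi$, $\rho\pi_V$ and $\gamma$ are infinitesimal, so $\delta$ exists by Corollary \ref{cor:lift}. We use the uniqueness in that corollary three times.

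\emph{Restriction to $C$.} On $C$ we have $(1\te\pi_V)\delta_C=\rho\pi_V$ by assumption. By Lemma \ref{lem:e}, $e$ is a comodule endomorphism of $C$, and hence so is $\gamma$. Therefore $(1\te\epsilon\gamma)\delta_C=(1\te\epsilon)\delta_C\gamma=\gamma$ on $C$. The measurings $\delta_C$ and $\delta_{|C}$ thus have the same projection, and so they are equal.

\emph{Left counit.} The map $(\epsilon\te1)\delta:A\to A$ is a measuring with $R=\kk$. By \eqref{eq:def} its projection is $(\pi_V,\epsilon\gamma)=\pi$. So it is the identity.

\emph{Right counit.} From \eqref{eq:def} we get
\begin{equation}\label{eq:iota}
(1\te\iota\pi_V)\delta=(1\te\iota)\rho\pi_V=\delta_C\,\iota\pi_V .
\end{equation}
Since $e=\iota\pi_V+\gamma$, Lemma \ref{lem:e} gives
\[
(1\te\epsilon)\delta e=(1\te\epsilon\iota\pi_V)\delta+(1\te\epsilon\gamma)\delta=\iota\pi_V+\gamma=e .
\]
So the algebra morphism $(1\te\epsilon)\delta$ fixes the generating subspace $e(A)$, and it is the identity.

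\emph{Coassociativity.} Both $(\delta\te1)\delta$ and $(1\te\delta)\delta$ are measurings $A\to R\te A$ with $R=A\te A$. Their projections to $V$ are $(\delta\te1)\rho\pi_V$ and $(1\te\rho\pi_V)\delta$. These agree, because
\[
(\delta\te1)\rho\pi_V=(\delta_C\te1)\rho\pi_V=(1\te\rho)\rho\pi_V=(1\te\rho\pi_V)\delta .
\]
Their projections to $\kk$ are $\delta\gamma$ and $(1\te\gamma)\delta$. By Lemma \ref{lem:e} and \eqref{eq:iota}, both equal $\delta e-\delta_C\iota\pi_V$.
\end{proof}

\subsection{The extension theorem}
In the next statement $e(C)$ is isomorphic to $C_+/C_+^2$, and dimensions are cardinals.

\begin{theorem}\label{thm:ext}
Let $A$ be a cofree Hopf algebra, and $\epsilon$ a character that is not identically zero on $\Prim A$. Let $C\sus A$ be a Hopf subalgebra with
\begin{equation}\label{eq:room}
\dim(\Prim A/\Prim C)\ \ge\ 1+\dim\big(e(C)/\Prim C\big).
\end{equation}
Then every double bialgebra structure on $C$ with counit $\epsilon_{|C}$ extends to a double bialgebra structure on $A$ with counit $\epsilon$.
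\end{theorem}

\begin{proof}
By Lemma \ref{lem:e}, $E=e(C)$ is a left subcomodule of $(C,\delta_C)$, and $e:C\to E$ is a comodule map. Write $E=\Prim C\oplus E'$.

A vector space is not the union of two proper subspaces, so there is a primitive $w\notin C$ with $\epsilon(w)\ne0$. By \eqref{eq:room} we can write
\[
\Prim A=\Prim C\oplus U\oplus W\oplus\kk w
\]
with an isomorphism $j:U\to E'$. Since $E\cap\Prim A=\Prim C$, the sum $E\oplus U\oplus W\oplus\kk w$ inside $e(A)$ is direct.

Let $V=E\oplus W$, with the coaction $\delta_C$ on $E$ and the coaction $x\mapsto1\te x$ on $W$. Let $\iota:V\to E\sus C$ be the projection. Choose a linear map $r:e(A)\to V$ that is the identity on $E$ and on $W$, equals $j$ on $U$, and vanishes on $w$. Put $\pi_V=re$. This map is infinitesimal, and its restriction to $C$ is the comodule map $e$.

On $\Prim A$ the map $\pi_V$ is surjective with kernel $\kk w$, and $\epsilon\gamma(w)=\epsilon(w)\neq0$. So $\pi$ is bijective on $\Prim A$, and Proposition \ref{pro:con} applies.
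\end{proof}

The case $C=\kk$ shows that any character of a cofree Hopf algebra that is not identically zero on the primitive elements is the counit of a double structure.

\section{Free products and cofreeness}\label{sec:free}

We show that the Hopf algebras of all classes in \eqref{eq:chain} are cofree. For polytopes we work inside a cube and follow the strategy of \cite{CS}, whose terminology we keep.

\subsection{The free product}
A \emph{unit function} is a finite submodular function whose increments $z(X\cup i)-z(X)$ all lie in $[0,1]$. These are the generalized permutahedra in the unit cube. They satisfy
\begin{equation}\label{eq:lip}
z(X)\le z(Y)+|X\setminus Y|\qquad\text{for all }X,Y .
\end{equation}
For unit functions $u$ on $S$ and $v$ on a disjoint set $T$, the \emph{free product} is
\[
(u\fp v)(X\cup Y)=\min\{u(X)+|Y|,\ u(S)+v(Y)\},\qquad X\sus S,\ Y\sus T .
\]
If $z$ is a unit function on $I$ and $I=S_1\sqcup\dots\sqcup S_m$ is an ordered partition, its \emph{minors} are $z_j=(z_{/S_1\cup\dots\cup S_{j-1}})_{|S_j}$.

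\begin{lemma}\label{lem:fp}\leavevmode
\begin{itemize}
\item[a.] $u\fp v$ is a unit function, with $(u\fp v)_{|S}=u$ and $(u\fp v)_{/S}=v$.
\item[b.] The free product is associative.
\item[c.] Let $z_1,\dots,z_m$ be the minors of $z$ along an ordered partition, and let $z'=z_1\fp\cdots\fp z_m$. Then $z'\ge z$, and every value of $z'$ is a value of $z$ plus an integer.
\end{itemize}
\end{lemma}

\begin{proof}
a. Write $u\fp v=\min(f,g)$ as in the definition. Both $f$ and $g$ satisfy the submodular inequality and have increments in $[0,1]$, and $f-g$ is increasing. Hence for all sets $K,L$,
\[
f(K)-f(K\cap L)\ge g(K)-g(K\cap L)\ge g(K\cup L)-g(L).
\]
This gives the submodular inequality for $\min(f,g)$ when the minimum is $f$ at $K$ and $g$ at $L$. The other cases and the other claims are immediate.

b. Let $X_i\sus S_i$. With any bracketing, the value of $z_1\fp\cdots\fp z_m$ at $X=\bigcup X_i$ is
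\[
\min_j\Big(\sum_{i<j}z_i(S_i)+z_j(X_j)+\sum_{i>j}|X_i|\Big).
\]

c. The $j$-th term above is $z(Y)+|X\setminus Y|$ for $Y=S_1\cup\dots\cup S_{j-1}\cup X_j$. Now use \eqref{eq:lip}.
\end{proof}

\subsection{Unique factorization}
Let $z$ be a unit function on $I$. A set $Z$ is a \emph{cyclic flat} if $z(Z\cup i)>z(Z)$ for all $i\notin Z$, and $z(Z)-z(Z\setminus i)<1$ for all $i\in Z$. A set $S$ is a \emph{free separator} if $z=z_{|S}\fp z_{/S}$, that is, if
\begin{equation}\label{eq:sep}
z(X)=\min\{z(X\cap S)+|X\setminus S|,\ z(X\cup S)\}\qquad\text{for all }X .
\end{equation}
We call $z$ \emph{irreducible} if $I\ne\emptyset$ and the only free separators are $\emptyset$ and $I$.

\begin{lemma}\label{lem:cyc}\leavevmode
\begin{itemize}
\item[a.] $z(X)$ is the minimum of $z(Z)+|X\setminus Z|$ over the cyclic flats $Z$.
\item[b.] $S$ is a free separator if and only if it is comparable with every cyclic flat.
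\end{itemize}
\end{lemma}

\begin{proof}
a. By \eqref{eq:lip} it suffices to find one cyclic flat with $z(Z)+|X\setminus Z|\le z(X)$. Start with $Z=X$. Delete elements of increment $1$ as long as possible, and then add elements of increment $0$ as long as possible. No step increases $z(Z)+|X\setminus Z|$. By submodularity the additions create no element of increment $1$, so we end at a cyclic flat.

b. Suppose \eqref{eq:sep} holds and $Z$ is incomparable with $S$. If $z(Z)=z(Z\cup S)$, an element of $S\setminus Z$ has increment $0$ over $Z$. If $z(Z)=z(Z\cap S)+|Z\setminus S|$, an element of $Z\setminus S$ has increment $1$ in $Z$. So $Z$ is not a cyclic flat.

Conversely, suppose $S$ is comparable with all cyclic flats, and let $Z$ attain the minimum in part a. If $Z\sus S$, then \eqref{eq:lip} gives $z(X\cap S)+|X\setminus S|\le z(Z)+|X\setminus Z|=z(X)$. If $Z\supseteq S$, it gives $z(X\cup S)\le z(X)$. The opposite inequality in \eqref{eq:sep} always holds.
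\end{proof}

\begin{proposition}\label{pro:uf}
Under the free product, the isomorphism classes of unit functions form a free monoid on the irreducible classes.
\end{proposition}

\begin{proof}
Factorizations exist by induction on $|I|$. For uniqueness let $z=u\fp v=u'\fp v'$, with $u$ and $u'$ irreducible on $S$ and $S'$. It suffices to show that $u\cong u'$ and $v\cong v'$. This is clear if $S=S'$, so let $S\neq S'$.

By \eqref{eq:sep}, a free separator of $z$ contained in $S$ is a free separator of $u$. So no nonempty proper subset of $S$ or of $S'$ is a free separator of $z$. In particular $S$ and $S'$ are incomparable. A cyclic flat is comparable with both, so it is contained in $S\cap S'$ or contains $S\cup S'$. Thus every set between $S\cap S'$ and $S\cup S'$ is a free separator. This forces $S\cap S'=\emptyset$, and then $S=\{i\}$ and $S'=\{i'\}$.

Every nonempty cyclic flat now contains both $i$ and $i'$. By Lemma \ref{lem:cyc}a, the transposition of $i$ and $i'$ is an automorphism of $z$. It carries $(u,v)$ to $(u',v')$.
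\end{proof}

The transposition in the last step is the reason for working with isomorphism classes.

\subsection{Cofreeness}
For $h\in H(\cC)$ and a basis element $Q$, write $[Q]h$ for the coefficient of $Q$ in $h$.

\begin{definition}
A set $\cQ$ of isomorphism classes in $\cC$ is a \emph{pivot set} for $\cC$ if $p\mapsto\sum_{Q\in\cQ}([Q]p)\,Q$ is a bijection from $\Prim H(\cC)$ to $\kk\cQ$.
\end{definition}

\begin{proposition}\label{pro:box}
Let $\cC$ be a class of unit functions closed under the free product. Then $H(\cC)$ is cofree, and the irreducible members of $\cC$ form a pivot set.
\end{proposition}

\begin{proof}
Let $\cQ$ be the set of irreducible classes in $\cC$, and $\theta:H(\cC)\to\kk\cQ$ the coordinate projection. Both claims follow if the coalgebra morphism $\widehat\theta:H(\cC)\to T(\kk\cQ)$ is bijective.

By Proposition \ref{pro:uf}, the free product is a linear isomorphism $T(\kk\cQ)\to H(\cC)$. Let $L$ be its composite with $\widehat\theta$. Then
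\[
L(z)=\sum z_1\fp\cdots\fp z_m,
\]
summed over the ordered partitions of $I$ whose minors are all irreducible. At least one term equals $z$. By Lemma \ref{lem:fp}c, every term different from $z$ has a strictly larger sum of values.

Fix $z$. Consider the members of $\cC$ on $I$ whose values lie in the finite set
\[
\{z(Y)+n \mid Y\sus I,\ n\in\ZZ\}\cap[0,|I|].
\]
They span a finite-dimensional subspace that contains $z$ and is stable under $L$, by Lemma \ref{lem:fp}c. On it $L$ is triangular, with positive integers on the diagonal. Every element of $H(\cC)$ lies in a finite sum of such subspaces, so $L$ is bijective.
\end{proof}

\begin{theorem}\label{thm:cofree}
The Hopf algebras of the five classes in \eqref{eq:chain} are cofree. So is the quotient $\overline H(\egp)$ of $H(\egp)$ in which translates are identified.
\end{theorem}

\begin{proof}
For integers $a<b$, the substitution $z(X)\mapsto(z(X)-a|X|)/(b-a)$ identifies the generalized permutahedra in $[a,b]^I$ with the unit functions. It respects the product and $\Delta$. The lattice polytopes become the unit functions with values in $\frac1{b-a}\ZZ$, and these are closed under the free product. So Proposition \ref{pro:box} applies in both cases. The four classes of polytopes are increasing unions of such classes, and Lemma \ref{lem:hat}d applies.

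For submodular functions $u$ on $S$ and $v$ on $T$, and $X\sus S$, $Y\sus T$, define
\[
(u\circ v)(X\cup Y)=\begin{cases}u(X),&Y=\emptyset,\\ u(S)+v(Y),&X=S,\\ \infty,&\text{otherwise.}\end{cases}
\]
This function is submodular, since two sets with finite values both lie in $S$, both contain $S$, or are nested. The operation is associative and unital, and it is well defined on translation classes. Listing the sets with finite values gives
\[
\Delta(u\circ v)=\Delta(u)\circ(1\te v)+(u\te1)\circ\Delta(v)-u\te v .
\]
By \cite[Theorem 2.6]{LR}, a connected coalgebra with an associative unital product satisfying this identity is isomorphic to the tensor coalgebra on its primitive elements.
\end{proof}

\section{Cointeractions for generalized permutahedra}\label{sec:main}

We first construct $\delta$ on polytopes. We then join it with the coproduct on cones and extend the result to all EGP's. From now on $\epsilon$ is the basic character.

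\subsection{Polytopes}
Let $\ell$ be the point $0$ on a one-element ground set, which as a matroid is the loop. Let $\cC$ be a class of polytopes that contains $\ell$, with $H(\cC)$ cofree, and let $\cQ$ be a pivot set for $\cC$. The polytopes on a one-element set are primitive, so those in $\cC$ belong to $\cQ$. Choose a vertex $v_Q$ of each $Q\in\cQ$, and regard it as a basis element of $H(\cC)$. Define
\begin{equation}\label{eq:alpha}
\alpha(h)=e(h)\te\ell+\sum_{Q\in\cQ\setminus\ell}\big([Q]e(h)\big)\,v_Q\te Q\ \in H(\cC)\te\kk\cQ,
\end{equation}
and put $\pi=(\epsilon\te1)\alpha$.

\begin{theorem}\label{thm:poly}
The map $\widehat\pi:H(\cC)\to T(\kk\cQ)$ is bijective, and
\begin{equation}\label{eq:formula}
\delta(z)=(1\te\widehat\pi^{-1})\sum_{I=S_1\sqcup\dots\sqcup S_m}\alpha(z_1)\cdots\alpha(z_m)
\end{equation}
makes $H(\cC)$ a double bialgebra with counit $\epsilon$. The sum runs over the ordered partitions of $I$ into nonempty blocks, with minors $z_1,\dots,z_m$, and the right factors are concatenated. Moreover:
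\begin{itemize}
\item[a.] $\delta(x)=x\te x$ when $x$ is a single point.
\item[b.] The left factors of $\delta(z)$ are faces of $z$.
\item[c.] Let $\cC'\sus\cC$ be a class containing $\ell$, such that $H(\cC')$ is cofree and $\cQ\cap\cC'$ is a pivot set for $\cC'$. Then $H(\cC')$ is a double subbialgebra.
\end{itemize}
\end{theorem}

\begin{proof}
Let $C$ be the span of the polytopes in $\cC$ that are single points. It is a double bialgebra for $\delta_C(x)=x\te x$. We apply Proposition \ref{pro:con} with
\[
V=\kk(\cQ\setminus\ell),\qquad\rho(Q)=v_Q\te Q,\qquad\iota=0,\qquad\pi_V(h)=\sum_{Q\ne\ell}\big([Q]e(h)\big)Q .
\]
For a point $x$ we have $\pi_V(x)=x$ if $x$ has degree one and $x\neq\ell$, and $\pi_V(x)=0$ otherwise. So $\pi_V$ is a comodule map on $C$. On the primitive elements $\pi_V$ is surjective with kernel $\kk\ell$, and $\epsilon e(\ell)=1$. So the hypotheses hold. If we identify the summand $\kk$ with $\kk\ell$, then \eqref{eq:def} reads $(1\te\pi)\delta=\alpha$. This gives \eqref{eq:formula} and part a.

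By \eqref{eq:euler}, $e(z)$ is a combination of faces of $z$. If $[Q]e(z)\ne0$, then $Q$ is isomorphic to a face of $z$, and so is $v_Q$. Hence the left factors of $\alpha(z)$ are faces of $z$. A product of faces of $z_1,\dots,z_m$ is a face of $z$, which proves part b.

For part c, put $\cQ'=\cQ\cap\cC'$. Then $\alpha$ maps $H(\cC')$ into $H(\cC')\te\kk\cQ'$. By the first statement applied to $\cC'$, the map $\widehat\pi$ sends $H(\cC')$ onto $T(\kk\cQ')$.
\end{proof}

\subsection{Matroids}
For $\cC=\mat$ take $\cQ$ to be the matroids that are irreducible for the free product. All vertices of a matroid polytope of rank $r$ on $n$ elements are isomorphic to $c^r\ell^{n-r}$, where $c$ is the coloop. So \eqref{eq:formula} involves no further choice. By Proposition \ref{pro:box} and Theorem \ref{thm:poly}c, it restricts to every class of matroids that contains $\ell$ and is closed under the free product. By \cite{CS}, the matroids representable over a given infinite field form such a class.

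\begin{example}
The only irreducible matroids on at most three elements are $\ell$ and $c$. We have $\alpha(\ell)=\ell\te\ell$ and $\alpha(c)=c\te(\ell+c)$. For $U=U_{1,2}$ the reduced coproduct is $2c\te\ell$, so $e(U)=U-c\ell$ and $\alpha(U)=(U-c\ell)\te\ell$. Then $\widehat\alpha(U)=U\te\ell+c\ell\te\widehat\pi(U)$. This and the same computation in degree three give
\begin{align*}
\delta(U)&=U\te\ell+c\ell\te U,\\
\delta(U_{1,3})&=U_{1,3}\te\ell+\tfrac32\,U\ell\te(\ell^2-\ell)+c\ell^2\te U_{1,3},\\
\delta(U_{2,3})&=U_{2,3}\te\ell+\tfrac32\,cU\te U+c^2\ell\te U_{2,3}.
\end{align*}
\end{example}

\subsection{All extended generalized permutahedra}

\begin{lemma}\label{lem:pivot}
Let $\cC'\sus\cC$ be classes. Every pivot set $\cQ'$ for $\cC'$ equals $\cQ\cap\cC'$ for some pivot set $\cQ$ for $\cC$.
\end{lemma}

\begin{proof}
The space $P=\Prim H(\cC)/\Prim H(\cC')$ embeds in $H(\cC)/H(\cC')$. The latter has as a basis the isomorphism classes in $\cC\setminus\cC'$. Well-order this basis, and let $\cQ''$ be the set of leading terms of the nonzero elements of $P$. By triangularity the coordinate projection $P\to\kk\cQ''$ is bijective. Then $\cQ=\cQ'\cup\cQ''$ is a pivot set.
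\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Start with the irreducible matroids. Using Lemma \ref{lem:pivot}, extend this pivot set to $\pmat$, then to $\gp_\ZZ$, then to $\gp$. Theorems \ref{thm:cofree} and \ref{thm:poly} give a double structure on $H(\gp)$ with properties b and c.

Let $C\sus H(\egp)$ be the Hopf subalgebra generated by the polytopes and the affine cones. It is the polynomial algebra on the connected polytopes and the connected affine cones. The only generators of both kinds are the points $x$ of degree one, and on these both \eqref{eq:FM} and \eqref{eq:formula} give $x\te x$. So the two coproducts extend to one algebra morphism $\delta_C:C\to C\te C$. Each axiom of a double bialgebra is an equality of two algebra morphisms. It holds on the generators, by Fact \ref{fact:cones} and Theorem \ref{thm:poly}. So $C$ is a double bialgebra.

We now apply Theorem \ref{thm:ext} to $A=H(\egp)$. This Hopf algebra is cofree, and $\epsilon(\ell)=1$. Its dimension is the continuum. So for \eqref{eq:room} it suffices to find continuum many primitive elements that are independent modulo $C$.

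For $a>0$, consider in the plane $x_1+x_2+x_3=0$ the strip $\Sigma_a=\{0\le x_3\le a\}$ and the half-planes $\Gamma=\{0\le x_3\}$ and $\Gamma_a=\{x_3\le a\}$. These are EGP's. The proper faces of $\Sigma_a$ are the boundary lines of $\Gamma$ and $\Gamma_a$, so $\Sigma_a-\Gamma-\Gamma_a$ is primitive. The strips $\Sigma_a$ are connected and pairwise non-isomorphic, and they are neither polytopes nor affine cones. So these primitive elements are independent modulo $C$.
\end{proof}

\subsection{Two consequences}
Sending a simple graph to its graphic zonotope embeds the Hopf algebra of graphs in $\overline H(\egp)$, and the translation classes of affine cones are the preorders \cite{AA}. Graphs form a double bialgebra for extraction and contraction of edges \cite{Fo-graph}. Preorders form one for the coproduct induced by \eqref{eq:FM}, see \cite{FFM,FM}. In both cases the counit is the basic character.

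\begin{corollary}\label{cor:graphs}
$\overline H(\egp)$ has a double bialgebra structure that extends both the one on graphs and the one on preorders.
\end{corollary}

\begin{proof}
The two subalgebras share a single connected generator, the point $x$, and both coproducts send it to $x\te x$. Repeat the last three paragraphs of the preceding proof, with graphic zonotopes in place of polytopes. The strips $\Sigma_a$ remain distinct modulo translation.
\end{proof}

The basic polynomial invariant $\chi$ of \cite{AA} is defined by $\chi(\Pi)(n)=\epsilon^{*n}(\Pi)$ for $n\geq 0$. For matroids it is the polynomial of Billera, Jia and Reiner \cite{BJR}. Let $\kk[t]$ be the double bialgebra in which $t$ is primitive and $\delta(t)=t\te t$.

\begin{corollary}
For the structure of Theorem \ref{thm:main}, $\chi$ is the unique morphism of double bialgebras $H(\egp)\to\kk[t]$. The same holds for each class in \eqref{eq:chain}.
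\end{corollary}

\begin{proof}
The map $\chi$ is a morphism of Hopf algebras with $\chi(\cdot)(1)=\epsilon$. By \eqref{eq:meas} we have $(1\te\epsilon^{*n})\delta=\id^{*n}$. Hence $(\epsilon^{*m}\te\epsilon^{*n})\delta=\epsilon^{*mn}$, so $\chi$ respects $\delta$. Any morphism of double bialgebras has the value $\epsilon$ at $t=1$, and therefore the value $\epsilon^{*n}$ at $t=n$.
\end{proof}

\section{Obstructions}\label{sec:obs}

Our coproduct is defined on isomorphism classes, and it has negative coefficients. We show that for matroids both features are forced, and that the species of EGP's has no nonnegative cointeraction.

For a class $\cC$, let $\mathbf H[I]$ be the vector space spanned by the members of $\cC$ on $I$. For $I=S\sqcup T$, let $\Delta_{S,T}(z)=z_{|S}\te z_{/S}$ if $z(S)<\infty$, and $0$ otherwise. A \emph{double bimonoid} structure consists of coassociative coproducts $\delta:\mathbf H[I]\to\mathbf H[I]\te\mathbf H[I]$ with counits $\epsilon$. Both are natural in $I$ and multiplicative, and
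\begin{equation}\label{eq:species}
(1\te\Delta_{S,T})\delta=\mu_{13}(\delta\te\delta)\Delta_{S,T}.
\end{equation}
In the next two theorems $\epsilon$ need not be the basic character.

\subsection{Labelled polytopes}

\begin{theorem}\label{thm:species}
Over any field, the species $\mat$, $\pmat$, $\gp_\ZZ$ and $\gp$ have no double bimonoid structure.
\end{theorem}

\begin{proof}
Suppose there is one. Identify $V=\mathbf H[\{1\}]\cong\mathbf H[\{2\}]$ with a subspace of the group algebra $\kk[\RR]$, by sending the point $a$ to $t^a$. Let $m:V\te V\to\kk[\RR]$ be the multiplication. Let $D:\mathbf H[\{1,2\}]\to V\te V$ be the difference $\Delta_{1,2}-\Delta_{2,1}$, with the factors of both terms written in the order $1,2$. The two ends of a segment have the same coordinate sum, so $mD=0$.

For $f\in V^*$ put $T_f=(f\te1)\delta:V\to V$. The product $V\te V\to\mathbf H[\{1,2\}]$ is injective, so $f\te\epsilon$ extends to a functional $g$ on $\mathbf H[\{1,2\}]$. By \eqref{eq:species},
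\[
(T_f\te\id)D=D(g\te1)\delta,\qquad\text{and hence}\qquad m(T_f\te\id)D=0 .
\]
For any two points $a>b$ of the class, the segment from $(a,b)$ to $(b,a)$ is in the class, and $D$ sends it to $t^a\te t^b-t^b\te t^a$. Therefore $T_f(t^a)\,t^b=T_f(t^b)\,t^a$. So $T_f$ is multiplication by an element $r_f\in\kk[\RR]$.

Every element of the coalgebra $V$ lies in a finite-dimensional subcoalgebra, and this is stable under $T_f$. So the powers of $r_f$ are linearly dependent. Comparing largest and smallest exponents shows that $r_f$ is a scalar. As this holds for all $f$, there is a $u\in V$ with $\delta(v)=u\te v$ for all $v$. The counit axiom gives $v=\epsilon(v)u$, which is impossible since $\dim V\ge2$.
\end{proof}

\subsection{Nonnegative coefficients}
The bimonoids of \cite{FM} live in the category $\mathbf{set}_{\mathbb N}$, where all structure constants are nonnegative integers. The next theorem shows that in this category their question has a negative answer.

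\begin{theorem}\label{thm:positive}
The species $\egp$ has no double bimonoid structure over $\RR$ in which $\delta$ and $\epsilon$ have nonnegative coefficients.
\end{theorem}

\begin{proof}
Suppose there is one. Let $P$ be the polytope of the matroid with bases $13,14,23,24,34$, a square pyramid. Let $A=\{1,2\}$, and let $\sigma$ and $\tau$ be the segments $U_{1,2}$ on $A$ and on $\{3,4\}$.

Call $A$, $\{3\}$ and $\{4\}$ the blocks. Let $\varphi_A$ be the coefficient of $\sigma$, and let $\varphi_3$ and $\varphi_4$ be the counit. For a union of blocks $J$, define a functional $\varphi_J$ on $\mathbf H[J]$ as follows. On a product of polyhedra, one on each block, it is the product of the values on the factors. On any other polyhedron it is $0$. The operators $T_J=(\varphi_J\te1)\delta$ have nonnegative coefficients. They respect products over unions of blocks, and by \eqref{eq:species}
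\begin{equation}\label{eq:T}
\Delta_{J,K}T_{J\cup K}=(T_J\te T_K)\Delta_{J,K}
\end{equation}
for disjoint unions of blocks $J$ and $K$.

We need four values of these operators.
\begin{itemize}
\item $T_3$ and $T_4$ are the identity.
\item $T_A$ vanishes on points, since by multiplicativity the left factors of $\delta$ on a point are points.
\item $T_A(\sigma)\neq0$, since $\epsilon T_A(\sigma)=1$. Let $N>0$ be the sum of its coefficients.
\item $T_{34}(\tau)=\tau$. Indeed $0\le\varphi_{34}\le\epsilon$ on polyhedra, so $T_{34}(\tau)$ is a multiple of $(\epsilon\te1)\delta(\tau)=\tau$. By \eqref{eq:T} the multiple is $1$.
\end{itemize}

Let $\cS_J$ be the set of polyhedra that occur in $T_{1234}(P)$ and on which the direction $1_J$ is bounded. The \emph{mass} of a set of such polyhedra is the sum of their coefficients. By \eqref{eq:T} and its iterate, masses can be read off from the faces of $P$:
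\[
\begin{array}{c|c|c|c}
\text{ordered partition}&\text{factors of the face of }P&\text{set}&\text{mass}\\ \hline
A\,|\,34&\sigma,\ \tau&\cS_A&N\\
A\,|\,3\,|\,4&\sigma,\ \text{point},\ \text{point}&\cS_A\cap\cS_{A3}&N\\
A3\,|\,4&\sigma\times\text{point},\ \text{point}&\cS_{A3}&N\\
3\,|\,A\,|\,4&\text{point},\ \sigma,\ \text{point}&\cS_3\cap\cS_{A3}&N\\
34\,|\,A&\text{point},\ \text{point}&\cS_{34}&0
\end{array}
\]
The first four rows give $\cS_A=\cS_{A3}\sus\cS_3$. By symmetry $\cS_A\sus\cS_4$. If $1_3$ and $1_4$ are bounded on a polyhedron, so is their sum. Hence $\cS_A\sus\cS_{34}$, which contradicts the last row.
\end{proof}

Passing to isomorphism classes does not remove the signs for matroids.

\begin{proposition}
Over $\RR$, every double bialgebra structure on $H(\mat)$ whose counit is the basic character has a negative coefficient.
\end{proposition}

\begin{proof}
Suppose all coefficients are nonnegative. Write $\bar\Delta$ for the reduced coproduct; on $H(\mat)_+$ it satisfies the first equation in \eqref{eq:meas}. A nonnegative primitive combination of matroids involves only $\ell$ and $c$. The right factors of $\delta(\ell)$ and $\delta(c)$ are primitive, so the two counit axioms force $\delta(\ell)=\ell\te\ell$ and $\delta(c)=c\te c$.

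Let $U=U_{1,2}$, and let $x$ be the right factor paired with $U$ in $\delta(U)$. It is primitive and $\epsilon(x)=1$. So $x=p\ell+qc$ with $p+q=1$.

Let $y$ be the right factor paired with $U\ell$ in $\delta(U_{1,3})$. From $\bar\Delta U_{1,3}=3U\te\ell+3c\te\ell^2$ we get $\bar\Delta y=3x\te\ell$. Since $\epsilon(y)=0$ and $y$ is nonnegative, $\ell^2$ does not occur in $y$. No other matroid contributes $\ell\te\ell$, so $p=0$. The same argument for the right factor paired with $cU$ in $\delta(U_{2,3})$ gives $q=0$, a contradiction.
\end{proof}

\end{document}
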